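\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cf}{\mathcal{C}_f}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Sharp conditions for the pull-back of currents]{Sharp conditions for the pull-back of currents by meromorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ be a dominant meromorphic map between compact K\"ahler manifolds. Truong showed that every positive closed $(p,p)$ current can be pulled back by $f$ if the fiber components of excess dimension sweep out a set of codimension at least $p$ in $X$. We prove that this condition is necessary. We also prove that it allows one to pull back all positive $dd^c$-closed $(p,p)$ currents, and that the pullback is then H\"older continuous.

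We give a similar equivalence for currents with singularities in a given analytic set, and we determine which subvarieties can be pulled back. Finally, we find currents with zero Lelong numbers which cannot be pulled back. This answers a question of Truong.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:X\to Y$ be a dominant meromorphic map between connected compact K\"ahler manifolds $(X,\omega_X)$ and $(Y,\omega_Y)$ of dimensions $m$ and $k$. Write $\Gamma\subset X\times Y$ for its graph and $\pi_X,\pi_Y$ for the projections, and put $f^{-1}(A)=\pi_X(\Gamma\cap\pi_Y^{-1}(A))$. Throughout the paper
\[
1\le p\le k,\qquad q=m-p,\qquad d=m-k .
\]
The critical set $\Cf$ is the analytic set of points of $\Gamma$ at which the fiber of $\pi_Y|_\Gamma$ has dimension $>d$.

A continuous form $T$ on $Y$ has the pullback $f^*(T)=(\pi_X)_*(\pi_Y^*T\wedge[\Gamma])$. By regularization, Truong \cite{T1} extended this to a partially defined operator $f^\sharp$ on currents. His main criterion \cite[Theorem 6]{T1} says that $f^\sharp$ is defined and continuous on positive closed $(p,p)$ currents when $\pi_X(\Cf)$ has codimension $\ge p$. We strengthen the conclusion of this theorem and prove its converse. We then do the same for its version for currents which are continuous outside a given set.

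\subsection{Definitions}

Positive and strongly positive currents are as in \cite{Dem}, and $dd^c=\frac{i}{\pi}\partial\bar\partial$. We write $\|T\|$ for the mass, $\|T\|_{-2}$ for the norm dual to the $C^2$ norm, $\rightharpoonup$ for weak convergence, and $\mathcal H^a$ for Hausdorff measure. On sets of bounded mass, $\|\cdot\|_{-2}$ defines the weak topology. For a positive closed current $T$, let $\nu(T,y)$ be its Lelong number at $y$, and let $E_c(T)=\{y:\nu(T,y)\ge c\}$.

A current is $DSH$ if it equals $T_1-T_2$, where each $T_i$ is positive and $dd^cT_i$ is a difference of positive closed currents. Its $DSH$ norm is the least total mass of such data. The next definition comes from \cite{T1}.

\begin{definition}\label{Def}
A good approximation scheme by $C^s$ forms, $s\ge2$, attaches to each $DSH$ current $T$ on $Y$ two sequences of $C^s$ forms $K_n^\pm(T)$ of the same bidegree, with $K_n(T):=K_n^+(T)-K_n^-(T)\rightharpoonup T$, subject to the following rules.

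1) The $DSH$ norms of $K_n^\pm(T)$ are bounded in $n$.

2) $K_n^\pm$ preserve positivity.

3) $K_n^\pm$ send positive closed currents to closed forms.

4) $K_n^\pm(T)$ converge locally uniformly on any open set where $T$ is continuous.

5) $K_n^\pm$ are additive.

6) $\int K_n(T)\wedge S-\int T\wedge K_n(S)\to0$ for $T,S$ of complementary bidegrees.

7) $K_n^\pm$ commute with $dd^c$.

8) Any neighborhood $U$ of $\supp T$ contains $\supp K_n(T)$ for $n\ge n_0(\supp T,U)$.

One says that $f^\sharp(T)$ is well-defined if, for some $s$, the sequences $f^*(K_n(T))$ converge to one and the same current for all good schemes by $C^s$ forms. This current is $f^\sharp(T)$.
\end{definition}

The regularization theorem of Dinh and Sibony \cite{DS04} provides, for every $s$, a good scheme with $\|K_n^\pm(T)\|_{DSH}\le C\|T\|_{DSH}$; see \cite[Section 6]{T1}.

\subsection{Results}

\begin{theorem}\label{Main}
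The following are equivalent.

i) $\pi_X(\Cf)$ has codimension $\ge p$.

ii) $f^\sharp(T)$ is well-defined for every positive closed $(p,p)$ current $T$.

iii) $f^\sharp(T)$ is well-defined for every positive $dd^c$-closed $(p,p)$ current $T$.

iv) There are $C,\theta>0$ such that all smooth positive $dd^c$-closed $(p,p)$ forms $T,T'$ of mass $\le1$ satisfy
\[
\|f^*(T)-f^*(T')\|_{-2}\le C\,\|T-T'\|_{-2}^{\theta}.
\]
In this case $f^\sharp$ satisfies an estimate of the same form on all positive $dd^c$-closed $(p,p)$ currents of mass $\le1$.
\end{theorem}

For a closed set $A\subset Y$ put
\[
B_A=\pi_X\big(\Cf\cap\pi_Y^{-1}(A)\big).
\]

\begin{theorem}\label{Rel}
Let $A\subset Y$ be closed.

a) If $\mathcal H^{2q+2}(B_A)=0$, then $f^\sharp(T)$ is well-defined for every positive closed $(p,p)$ current $T$ which is continuous on $Y\setminus A$. Moreover, let $T_n^\pm$ be continuous positive closed forms of bounded mass, locally uniformly bounded on $Y\setminus A$, with $T_n^+-T_n^-\rightharpoonup T$. Then $f^*(T_n^+-T_n^-)\rightharpoonup f^\sharp(T)$.

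b) If $\mathcal H^{2q+1}(B_A)=0$, the same holds for $dd^c$-closed currents and forms.

c) If $A$ is analytic and $\dim B_A>q$, there is a positive closed $(p,p)$ current $T$, smooth on $Y\setminus A$, for which $f^\sharp(T)$ is not well-defined.
\end{theorem}

When $A$ is analytic, the hypotheses of a) and b) both say that $B_A$ has codimension $\ge p$. So this condition is necessary and sufficient. In comparison, \cite[Theorem 7]{T1} treats closed currents, and asks that the set $f^{-1}(A)\cap\pi_X(\Cf)$, which contains $B_A$, lie in a subvariety of dimension $\le q$.

The next two theorems concern a single current.

\begin{theorem}\label{Lelong}
Let $T$ be a positive closed $(p,p)$ current. If $f^\sharp(T)$ is well-defined, then $f^{-1}(E_c(T))$ has codimension $\ge p$ for every $c>0$.
\end{theorem}

Since $E_1([V])=V$, we obtain the converse of \cite[Corollary 1]{T1}.

\begin{corollary}\label{Var}
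Let $V\subset Y$ be a subvariety of pure codimension $p$. Then $f^\sharp[V]$ is well-defined if and only if $f^{-1}(V)$ has codimension $\ge p$.
\end{corollary}

Question A in \cite[Section 6]{T1} asks whether the condition in Theorem \ref{Lelong} is sufficient. It is not, even for one fixed scheme.

\begin{theorem}\label{Zero}
Let $A\subset Y$ be analytic. Assume that $\dim B_A>q$ and that $\dim f^{-1}(y)\le q$ for all $y\in A$. Fix countably many good schemes. Then there is a strongly positive closed $(p,p)$ current $T$ with $L^1$ coefficients, smooth on $Y\setminus A$ and with all Lelong numbers zero, such that $f^*(K_n(T))$ diverges for each of these schemes.
\end{theorem}

{\bf Example 1}: Let $f$ be the blowup of a smooth curve $L$ in a $3$-fold, and let $p=2$. Corollary \ref{Var} shows that $f^\sharp[L]$ is not well-defined, as was expected in \cite[Example 2]{T1}. Theorem \ref{Zero} applies with $A=L$. Here $\mathcal H^4(B_L)<\infty$, so zero measure cannot be replaced by finite measure in Theorem \ref{Rel} a). That theorem applies whenever $A\cap L$ has zero area, while \cite[Theorem 7]{T1} needs $A\cap L$ to be finite.

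\subsection{Relation to previous works}

Meo \cite{Meo} pulled back positive closed $(1,1)$ currents, and gave a local counterexample in higher bidegree. The implication i) $\Rightarrow$ ii) is due to Dinh and Sibony \cite[Proposition 5.2.4]{DS09} on projective spaces, and to Truong in general. Positive $dd^c$-closed currents were treated for $p=1$ in \cite{AB,DS07}, and for $\Cf=\emptyset$ in \cite{DS07}. H\"older estimates for holomorphic endomorphisms of $\mathbb P^k$ appear in \cite{DS09,Ve}; see \cite{LV} for related results on holomorphic correspondences.

There are other approaches for a single current. Samuelsson Kalm \cite{SK} pulls back every cycle, with a result that may depend on a Hermitian metric. Density currents \cite{DS18} lead to sufficient conditions for intersecting currents; see \cite{Ahn}. The papers \cite{T2,T3} add a ninth rule to Definition \ref{Def}. We keep the original eight. The equivalence of i) and iv) in Theorem \ref{Main} does not refer to any scheme.

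Several of our tools are borrowed. The direct image of $|x|^2$ under a branched covering is used as in \cite[Lemma 3.1]{DS07}, and smoothing H\"older potentials one factor at a time is a standard device, see \cite{DS09}. The end of the proof of Theorem \ref{Rel} a) follows \cite{DS09,T1}. In Section 4 we localize the averaging over automorphisms of \cite{DS09}, and we use dilations normal to the diagonal as in \cite{DS18}.

\subsection{Organization of the paper}
Section 2 fixes notation and recalls known facts. Section 3 proves the existence statements. In Section 4 we construct two families of good schemes and deduce Theorem \ref{Lelong}. Section 5 proves Theorem \ref{Zero}, completes Theorems \ref{Main} and \ref{Rel}, and lists what remains open.

\section{Some preliminary results}

Positive constants $C,c,N,\kappa$ may change from line to line. We use the following facts.

(F1) A positive $dd^c$-closed current $S$ of bidimension $(a,a)$ on $X$ has mass at most $Cr^{2a}\|S\|$ in any ball of radius $r$ \cite{Sk}.

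(F2) If $S$ has bidimension $(a,a)$, both $S$ and $dd^cS$ have order $0$, and $\mathcal H^{2a}(\supp S)=0$, then $S=0$ \cite[Section 1]{Ba}.

(F3) Let $\rho:M\to Y$ be holomorphic, with $M$ compact K\"ahler. Let $S$ be a smooth positive $dd^c$-closed form on $Y$, and $\Xi$ a closed current of complementary bidegree on $M$. Then $|\int\Xi\wedge\rho^*S|\le C\|S\|$, where $C$ depends only on $\rho$ and the class of $\Xi$. This follows from the $dd^c$ lemma applied to $\rho_*\Xi$.

A continuous positive closed (or $dd^c$-closed) form is a uniform limit of smooth forms of the same kind: apply the heat semigroup and add a small multiple of a power of $\omega_Y$. So our estimates for smooth forms extend to continuous ones.

(F4) Lelong numbers are independent of coordinates, are preserved under pullback by submersions, and are upper semicontinuous in the pair (current, point). If $T$ has bidimension $(a,a)$, then $E_c(T)$ is analytic of dimension $\le a$, and $T\ge c[V]$ for each $a$-dimensional component $V$ of $E_c(T)$ (Siu; see \cite[Chapter III]{Dem}).

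(F5) Let $M$ be an analytic set of pure dimension $a$. Let $\psi$ be plurisubharmonic, and locally bounded outside an analytic set which meets $M$ in dimension $\le a-l$. Then $\psi(dd^c\psi)^{l-1}\wedge[M]$ and $(dd^c\psi)^l\wedge[M]$ are well-defined, have locally finite mass, and are continuous under decreasing limits. The second current has positive Lelong number at each point of $M$ where $\psi$ does \cite[III.4.5 and III.7.9]{Dem}.

Write $(y,y')$ for points of $Y\times Y$, let $\Delta$ be the diagonal, and put $\Omega=\omega_Y(y)+\omega_Y(y')$. A smooth $(k,k)$ form $L$ on $Y\times Y$ acts on currents by $L(S)(y)=\int_{y'}L\wedge S(y')$.

Using a partition of unity, choose a symmetric function $\varphi\le-1$ such that $e^{2\varphi}$ is smooth, vanishes exactly on $\Delta$, and in coordinates near $\Delta$ has the form
\[
e^{2\varphi}=\sum a_{ij}(y,y')v_i\bar v_j,\qquad v=y-y',
\]
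with $(a_{ij})$ smooth and positive definite. Then $\Omega+2c_0dd^c\varphi\ge0$ for some $c_0>0$. The form $\wo=\Omega+c_0dd^c\varphi$, defined off $\Delta$, extends to a K\"ahler form on the blowup $\widehat Y$ of $Y\times Y$ along $\Delta$.

Fix a smooth function $0\le\zeta\le1$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $t\ge1$ put
\[
\zeta_t=\zeta(\varphi+t),\qquad \varphi_t=\tfrac12\log(e^{2\varphi}+e^{-2t}),\qquad \Omega_t=\Omega+c_0dd^c\varphi_t .
\]
The $\Omega_t$ are smooth, closed and cohomologous to $\Omega$. With $\vartheta=e^{2\varphi}/(e^{2\varphi}+e^{-2t})$ we have
\[
\Omega_t=(1-\vartheta)\Omega+\vartheta\wo+2c_0\vartheta(1-\vartheta)\,d\varphi\wedge d^c\varphi .
\]
Hence, with $C$ independent of $t$,
\begin{equation}\label{cut}
\Omega_t\ge\tfrac12\Omega,\qquad \Omega_{t+1}\le C\Omega_t,\qquad \pm dd^c\zeta_t\le C\Omega_t,\qquad d\zeta_t\wedge d^c\zeta_t\le C\Omega_t .
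\end{equation}

Let $Z$ be a K\"ahler desingularization of $\Gamma$, with maps $\pi:Z\to X$ and $g:Z\to Y$. On any manifold mapping to $Z$ or to $Z\times Y$, we denote the induced maps to $X,Y,Y$ by $x,y,y'$, and we usually omit pullback signs. Finally, let
\[
O=\{b\in Y:\dim f^{-1}(b)\le q\}.
\]
This set is open.

\begin{lemma}\label{Dis}
Let $\Lambda$ be a current of order $0$ and bidimension $(a,a)$ on $Z$ or $Z\times Y$, with $a>q$. If $x_*(w(y)\Lambda)$ is $dd^c$-closed for all $w\in C_c^\infty(O)$, then it vanishes for all such $w$.
\end{lemma}
\begin{proof}
Disintegrate $\Lambda=\int\Lambda_b\,d\varrho(b)$, where $\varrho=y_*|\Lambda|$ and $\Lambda_b$ is a current of order $0$ supported in $\{y=b\}$. Testing the hypothesis on a countable dense set of forms shows that $x_*\Lambda_b$ is $dd^c$-closed for $\varrho$-almost every $b\in O$. Its support lies in $f^{-1}(b)$, so it vanishes by (F2).
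\end{proof}

\section{Pull-back of $dd^c$-closed currents}

Let $\widehat Z=Z\times_Y\widehat Y$ be the blowup of $Z\times Y$ along the graph of $g$, and let $E$ be its exceptional divisor. Forms $S,T$ on $Y$ are pulled back to $\widehat Z$ by $y'$, and forms on $X$ by $x$. To a smooth positive $dd^c$-closed $(p,p)$ form $S$ we attach the measure
\[
\mu_S=\wo^{k-1}\wedge S\wedge\omega_X^{q+1}\quad\text{on }\widehat Z .
\]
Its mass is at most $C\|S\|$ by (F3). We first show that the behavior of $\mu_S$ near $E$ controls the pullback.

We use a Green form of the diagonal; see \cite{BGS} and \cite[Section 2]{DS10}. There are smooth real $(k-1,k-1)$ forms $\eta,\beta$ on $\widehat Y$, and a smooth closed $(k,k)$ form $\Phi$ on $Y\times Y$, such that $G=\varphi\eta+\beta$ satisfies $dd^cG=[\widehat\Delta]\wedge\eta-\Phi$. Here $\widehat\Delta$ is the exceptional divisor, and $\eta$ is closed with integral $1$ on the fibers of $\widehat\Delta\to\Delta$. By the Poincar\'e--Lelong formula, $dd^cG=[E]\wedge\eta-\Phi$ on $\widehat Z$.

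The form $\Phi_t=\Phi+dd^c((1-\zeta_t)G)$ is smooth on $Y\times Y$, with $C^2$ norm at most $Ce^{Nt}$. For a smooth $(p,p)$ form $T$ on $Y$ and a smooth $(q,q)$ form $\alpha$ on $X$ we get
\begin{equation}\label{Green}
\langle f^*T,\alpha\rangle=\int_E\eta\wedge T\wedge\alpha
=\langle f^*\Phi_t(T),\alpha\rangle+\int_{\widehat Z}\zeta_tG\wedge dd^c(T\wedge\alpha).
\end{equation}
The same identity holds with $\Phi,G$ in place of $\Phi_t,\zeta_tG$.

\begin{lemma}\label{Comp}
Let $T^\pm$ be smooth positive $dd^c$-closed $(p,p)$ forms of mass $\le1$. Put $T=T^+-T^-$ and $S=T^++T^-$. If $\|\alpha\|_{C^2}\le1$ and $F=\supp d\alpha$, then
\[
|\langle f^*T,\alpha\rangle|\le Ce^{Nt}\|T\|_{-2}+C\Big(\int_{\{\varphi<-t,\ x\in F\}}\varphi^4\,d\mu_S\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The first term of (\ref{Green}) is at most $Ce^{Nt}\|T\|_{-2}$. Since $\partial\bar\partial T=0$,
\[
\partial\bar\partial(T\wedge\alpha)=\partial(T\wedge\bar\partial\alpha)-\bar\partial(T\wedge\partial\alpha)-T\wedge\partial\bar\partial\alpha .
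\]
The last term contributes at most $C\int_{\{\varphi<-t,\,x\in F\}}|\varphi|\,d\mu_S$, which has the required bound by the Cauchy--Schwarz inequality. The other two terms are alike. As $\zeta_tG$ has integrable first derivatives, we may integrate by parts. It remains to estimate $\int\partial(\zeta_tG)\wedge T\wedge\bar\partial\alpha$.

Put $\omega^*=\wo+\varphi^{-2}d\varphi\wedge d^c\varphi$. We have
\[
\partial(\zeta_tG)=\partial\varphi\wedge\big(\zeta'(\varphi+t)G+\zeta_t\eta\big)+\zeta_t\partial\beta .
\]
At each point this is a combination, with coefficients $O(\varphi^2)$, of boundedly many forms $a\wedge P$. Here $a$ is a $(1,0)$ form with $ia\wedge\bar a\le\omega^*$, and $P$ is a product of $k-1$ positive $(1,1)$ forms, each $\le\wo$. Likewise $\bar\partial\alpha$ is a bounded combination of forms $\bar b\wedge Q$, where $ib\wedge\bar b\le\omega_X$ and $Q$ is a product of $q$ positive $(1,1)$ forms, each $\le\omega_X$. The Cauchy--Schwarz inequality for the positive forms $P\wedge Q\wedge T^\pm$ bounds our integral by
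\[
C\Big(\int_{\widehat Z\setminus E}\omega^*\wedge\wo^{k-1}\wedge\omega_X^q\wedge S\Big)^{1/2}
\Big(\int_{\{\varphi<-t,\ x\in F\}}\varphi^4\,d\mu_S\Big)^{1/2}.
\]
The form $\omega^*$ is dominated by the positive closed current $C\wo-dd^c\log(-\varphi)$. So the first factor is bounded, by (F3).
\end{proof}

The next estimate holds for every $f$.

\begin{lemma}\label{Key}
There are $C,N,\kappa>0$ such that, for every smooth positive $dd^c$-closed $(p,p)$ form $S$ of mass $\le1$, all $0<r\le1$ and all $t\ge1$,
\[
\mu_S\{\varphi<-t,\ \dist((x,y),\Cf)\ge r\}\le Cr^{-N}e^{-\kappa t}.
\]
\end{lemma}
\begin{proof}
1) \emph{Branched coverings of controlled size.} Cover $X\times Y$ by the unit balls of finitely many product charts, each containing the closed ball of radius $4$, and work in one of them. For a linear map $\lambda:\C^m\to\C^d$ of norm $\le1$, put $F_\lambda(x,y)=(\lambda x,y)\in\C^m$. For $z\in\Gamma$ with $|z|\le1$, let $\delta(z)$ be the supremum of all $\delta\ge0$ for which there are $\lambda$ and $\rho\in(\delta,1]$ with
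\begin{equation}\label{sphere}
|F_\lambda(z'-z)|\ge\delta\quad\text{for all }z'\in\Gamma\text{ with }|z'-z|=\rho .
\end{equation}
If $z\notin\Cf$, then for some $\lambda$ the point $z$ is isolated in its fiber of $F_\lambda|_\Gamma$. Hence $\delta(\cdot)$ has a positive lower bound near $z$. So the function
\[
r\mapsto\inf\{\delta(z):\dist(z,\Cf)\ge r\}
\]
is positive. It is globally subanalytic, and therefore at least $2cr^N$ by the \L ojasiewicz inequality; see \cite{DM}.

Put $\delta=cr^N$. Fix $z$ with $\dist(z,\Cf)\ge r$, and choose $\lambda,\rho$ as in (\ref{sphere}). Then $F_\lambda$ maps
\[
\Gamma_z=\{z'\in\Gamma:|z'-z|<\rho,\ |F_\lambda(z'-z)|<\delta\}
\]
properly to the ball $B(w_0,\delta)$, where $w_0=F_\lambda(z)$. Its fibers are compact analytic subsets of $\C^{m+k}$, hence finite, so it is a branched covering. By uniform finiteness in subanalytic families \cite{DM}, its degree is at most a constant $D$ independent of $z$ and $r$.

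2) \emph{A H\"older potential.} Let $h(w)$ be the sum of $|x|^2$ over the fiber of $w$ in $\Gamma_z$, with multiplicities. This function is plurisubharmonic, and $0\le h\le C_1-2$ for a constant $C_1$. The values of each coordinate $x_j$ on the fiber are the roots of a monic polynomial of degree $\le D$ with bounded holomorphic coefficients. By Cauchy's estimates and the H\"older dependence of roots on coefficients,
\[
|h(w)-h(w')|\le C(|w-w'|/\delta)^{1/D}\quad\text{on }B(w_0,\delta/2).
\]
Off the branch locus, $h$ is smooth and $dd^c|x|^2\le F_\lambda^*dd^ch$ on $\Gamma_z$.

Regard $w$ as a coordinate on $M=\mathbb P^d\times Y$, and fix a K\"ahler form $\omega_M$. For a small constant $c_2$ put
\[
u=c_2\delta^2\max\big(h+1-4C_1\delta^{-2}|w-w_0|^2,\ 0\big),
\]
extended by zero outside $B(w_0,\delta/2)$. Then $u$ and its convolutions in the chart have $C^{1/D}$ norm $\le1$ and are $\omega_M$-plurisubharmonic. Moreover $\omega_u:=\omega_M+dd^cu\ge c_2\delta^2dd^ch$ on $B(w_0,c_1\delta)$, where $c_1=(4C_1)^{-1/2}$.

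On $\mathbb P^d\times\widehat Y$ define
\[
I_j=\int\zeta_t\,\omega_u^j\wedge\omega_M^{q+1-j}\wedge\wo^{k-1}\wedge S(y'),\qquad 0\le j\le q+1 .
\]
Since $\mu_S$ does not charge proper analytic sets,
\begin{equation}\label{ball}
\mu_S\{\varphi<-t-1,\ (x,y)\in B(z,c_1\delta)\}\le C\delta^{-2q-2}I_{q+1}.
\end{equation}
We need $O(\delta^{-2m-2k})$ such balls. So it suffices to prove $I_{q+1}\le Ce^{-\kappa t}$.

3) \emph{Induction on $j$.} Only the open set where $u$ is smooth is used in (\ref{ball}). By convolution and Fatou's lemma we may therefore assume that $u$ is smooth. In each fiber of the submersion $y'$, the set $\{\varphi<-t\}$ has volume $O(e^{-2t})$. Thus $I_0\le Ce^{-2t}$.

Let $u_\epsilon$ be the convolution of $u$ at scale $\epsilon\le1$, and put $\psi=u-u_\epsilon$. Then $|\psi|\le C\epsilon^{1/D}$ and $0\le\omega_{u_\epsilon}\le C\epsilon^{-2}\omega_M$. The form
\[
R=\omega_u^{j-1}\wedge\omega_M^{q+1-j}\wedge\wo^{k-1}\wedge S
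\]
is positive and $dd^c$-closed, of bidimension $(1,1)$. From $\int dd^c(\psi^2)\wedge R=0$ and (F3) we get
\[
\int d\psi\wedge d^c\psi\wedge R=-\int\psi\,(\omega_u-\omega_{u_\epsilon})\wedge R\le C\epsilon^{1/D}.
\]
From $\int dd^c(\zeta_t\psi)\wedge R=0$, the Cauchy--Schwarz inequality, (\ref{cut}) and (F3) we then get
\[
\Big|\int\zeta_t\,dd^c\psi\wedge R\Big|\le\Big|\int\psi\,dd^c\zeta_t\wedge R\Big|+2\Big|\int d\zeta_t\wedge d^c\psi\wedge R\Big|\le C\epsilon^{1/(2D)}.
\]
Hence $I_j\le C\epsilon^{-2}I_{j-1}+C\epsilon^{1/(2D)}$. If $I_{j-1}\le Ce^{-\kappa t}$, the choice $\epsilon=e^{-\kappa t/4}$ gives an exponential bound for $I_j$.
\end{proof}

\begin{proof} (Of Theorem \ref{Main}, i) $\Rightarrow$ iv) $\Rightarrow$ iii), and the last assertion)

Assume i), and let $S$ be as in Lemma \ref{Key}. The measure $x_*\mu_S$ is the trace measure of the positive $dd^c$-closed current $x_*(\wo^{k-1}\wedge S)$, which has bidimension $(q+1,q+1)$. The $r$-neighborhood of $\pi_X(\Cf)$ is covered by $O(r^{-2q})$ balls of radius $2r$. By (F1) its measure is at most $Cr^2$. So Lemma \ref{Key} gives
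\[
\mu_S\{\varphi<-t\}\le C(r^2+r^{-N}e^{-\kappa t}).
\]
With $r=e^{-\kappa t/(N+2)}$ this decays exponentially in $t$. By Lemma \ref{Comp}, with new constants,
\[
\|f^*T-f^*T'\|_{-2}\le C\big(e^{Nt}\|T-T'\|_{-2}+e^{-\kappa t}\big)\qquad(t\ge1).
\]
Optimizing in $t$ gives iv).

Assume iv). Let $T$ be a positive $dd^c$-closed current, and let $K_n,K_n'$ be good schemes. Then $K_n(T)-K'_{n'}(T)$ is a difference of continuous positive $dd^c$-closed forms of bounded mass, and it tends to $0$ as $n,n'\to\infty$. By iv), so does its pullback. This proves iii). The estimate for $f^\sharp$ follows by passing to the limit along the scheme of Dinh and Sibony.
\end{proof}

\begin{proof} (Of Theorem \ref{Rel} a) and b))

The currents $f^*(T_n^\pm)$ have bounded mass by (F3), and any good scheme produces sequences of the kind considered. Taking differences of two sequences or subsequences, we see that it suffices to treat the case $T_n:=T_n^+-T_n^-\rightharpoonup0$ and $f^*T_n\rightharpoonup\tau$, and to show that $\tau=0$. We may assume that $T_n^\pm$ are smooth. Put $S_n=T_n^++T_n^-$.

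Let $F\subset X\setminus B_A$ be compact. Then $\pi_Y(\Cf\cap\pi_X^{-1}(F))$ has a compact neighborhood $F'$ in $Y\setminus A$. For $r$ small and $t$ large, the conditions $x\in F$, $\varphi<-t$ and $\dist((x,y),\Cf)<r$ imply $y'\in F'$. Over $F'$ the measures $\mu_{S_n}$ are bounded by a fixed smooth volume form. Together with Lemma \ref{Key} this gives
\begin{equation}\label{off}
\mu_{S_n}\{\varphi<-t,\ x\in F\}\le C_Fe^{-\kappa t}\quad\text{for all }n,t .
\end{equation}

a) Here $T_n^\pm$ are closed. Put $U_n=x_*(G\wedge T_n)$ and $V_n=x_*(|\varphi|\,\wo^{k-1}\wedge S_n)$. These currents have bidimension $(q+1,q+1)$, and $\pm U_n\le CV_n$. By (\ref{Green}),
\[
f^*T_n=f^*\Phi(T_n)+dd^cU_n ,
\]
and $\Phi(T_n)\to0$ uniformly.

The $V_n$ have locally bounded mass off $B_A$, by (\ref{off}). Since $dd^c\varphi=[E]+c_0^{-1}(\wo-\Omega)$, the currents $dd^cV_n$ have bounded mass, by (F3). If $\|V_n\|$ were unbounded, a subsequence of $V_n/\|V_n\|$ would converge to a nonzero positive $dd^c$-closed current supported in $B_A$. This contradicts (F2).

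So a subsequence of $U_n$ converges to a current $U$ of order $0$, with $dd^cU=\tau$. For fixed $t$ we have $x_*((1-\zeta_t)G\wedge T_n)\rightharpoonup0$. By (\ref{off}), the mass of $x_*(\zeta_tG\wedge T_n)$ on $F$ tends to $0$ as $t\to\infty$, uniformly in $n$. Hence $\supp U\subset B_A$. Now (F2) gives $U=0$, and so $\tau=0$.

b) By Lemma \ref{Comp} and (\ref{off}), $\langle\tau,\alpha\rangle=0$ whenever $\alpha$ is closed near $B_A$. In particular $\supp\tau\subset B_A$.

Work in a coordinate ball. Since $\mathcal H^{2q+1}(B_A)=0$, almost every complex $(m-q)$-plane through a given point meets $B_A$ in a set of length zero \cite[Lemma 2]{Sh}. By Fubini's theorem, almost every linear map $\lambda:\C^m\to\C^q$ has the following property: its fiber through $|\tau|$-almost every point meets $B_A$ in a set of length zero.

Fix such a $\lambda$, and complete it to linear coordinates $(\lambda,\lambda')$. Let $dV(\lambda)$ be the Euclidean volume form of $\C^q$. Disintegrate the measure $\sigma=\tau\wedge dV(\lambda)$ into measures $\sigma_b$ on the fibers $\{\lambda=b\}$, with respect to $\lambda_*|\sigma|$.

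Let $D\times D'$ be a relatively compact product of balls, with rational centers and radii, such that $\overline D\times\partial D'$ misses $B_A$. Choose $\chi'\in C_c^\infty(D')$ equal to $1$ outside a thin collar of $\partial D'$. For every $\chi\in C_c^\infty(D)$, the form $\chi(\lambda)\chi'(\lambda')dV(\lambda)$ is closed near $B_A$. Hence $\sigma_b(D')=0$ for almost every $b\in D$.

If a fiber meets $B_A$ in length zero, then the spheres in it with a given center miss $B_A$ for a dense open set of radii. So, for almost every $b$, the measure $\sigma_b$ vanishes on all balls, by taking increasing unions. Thus $\sigma_b=0$, and $\tau\wedge dV(\lambda)=0$. These forms $dV(\lambda)$ span the constant $(q,q)$ forms, so $\tau=0$.
\end{proof}

\section{Two families of good approximation schemes}

\begin{lemma}\label{Pert}
Let $L_n^\pm$ be smooth, closed, strongly positive $(k,k)$ forms on $Y\times Y$, invariant under $y\leftrightarrow y'$. Put $D_n=L_n^+-L_n^-$. Assume the following.

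i) Each neighborhood of $\Delta$ contains $\supp D_n$ for large $n$.

ii) If a $(j,j)$ current $S$ of order $0$ is continuous on an open set, then $L_n^+(S)$ and $L_n^-(S)$ converge there, locally uniformly, to the same limit.

Then $f^*(D_n(T))\rightharpoonup0$ whenever $f^\sharp(T)$ is well-defined.
\end{lemma}
\begin{proof}
It suffices to show that $K_n^\pm+L_n^\pm$ is a good scheme whenever $K_n^\pm$ is. The operators $L_n^\pm$ are linear and self-adjoint, and they produce smooth forms. They preserve positivity and commute with $d$ and $d^c$. Together with i) and ii), this gives rules 2)--8). For a positive $(j,j)$ current $S$, ii) gives
\[
\|L_n^\pm(S)\|=\int S\wedge L_n^\pm(\omega_Y^{k-j})\le C\|S\|,
\]
and rule 1) follows. Finally $D_n(S)\rightharpoonup0$, because $D_n$ is self-adjoint and $D_n(\alpha)\to0$ uniformly for smooth $\alpha$.
\end{proof}

The first family is concentrated at one point.

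\begin{proposition}\label{Point}
Let $T$ be a positive closed $(p,p)$ current for which $f^\sharp(T)$ is well-defined. If $\nu(T,y_0)>0$, then $y_0\in O$.
\end{proposition}
\begin{proof}
1) \emph{The kernels.} Take coordinates centered at $y_0$, so that $\xi=(y,y')$ ranges over a domain containing $\{|\xi|\le3\}\subset\C^{2k}$. Let $d\gamma$ be a smooth probability measure with compact support in $GL_k(\C)$. On $\C^{2k}$ put
\[
H=\int\log|y-\gamma y'|\,(dd^c\log|y-\gamma y'|)^{k-1}d\gamma,\qquad P=dd^cH=\int[y=\gamma y']\,d\gamma .
\]
Both are smooth off the origin. Indeed, where $y'\ne0$ the map $\gamma\mapsto y-\gamma y'$ is a submersion, and near a point with $y'=0\ne y$ the integrand of $H$ is smooth.

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|<2\}$. For a smooth probability measure $\rho$ on $\C^{2k}$, let $|\rho|$ be the maximum of $|\xi|$ on its support. For $|\rho|\le1/2$ define closed smooth forms on $Y\times Y$ by
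\[
P_\rho=dd^c\big(\chi\,(H*\rho)\big)+C_0\Omega^k=\chi\,(P*\rho)+Q_\rho .
\]
The forms $Q_\rho$ converge uniformly as $|\rho|\to0$. We fix $C_0$ so large that $Q_\rho-\Omega^k$ is always strongly positive.

The form $P*\rho$ is the average of the graphs of the affine maps $\phi(y')=\gamma(y'-b')+b$, with respect to $d\gamma\,d\rho(b,b')$. So, for small $|\rho|$ and near $y_0$, the kernel $\chi(P*\rho)$ sends a current $S$ to the average of $\phi_*S$. Its transpose under $y\leftrightarrow y'$ sends $S$ to the average of $\phi^*S$. If $S$ is continuous near $y_0$, these averages converge uniformly near $y_0$ as $|\rho|\to0$. For $y$ away from $y_0$, the kernels themselves converge uniformly. Thus $P_\rho(S)$ and its transposed version $P_\rho^{\top}(S)$ converge locally uniformly wherever $S$ is continuous.

2) \emph{A limit current.} The currents $\Sigma_\rho=f^*((P_\rho+P_\rho^\top)(T))$ are positive and closed, and lie in a fixed class. We claim that they have a limit $\Sigma$ as $|\rho|\to0$.

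Otherwise there are sequences $\rho_n^\pm$ giving two different limits, and we may let $|\rho_n^\pm|$ tend to $0$ as fast as we wish. Put
\[
D_n=dd^c\big(\chi(n\xi)\,H*(\rho_n^+-\rho_n^-)\big).
\]
Since $H$ is smooth off the origin, we can make $D_n-(P_{\rho_n^+}-P_{\rho_n^-})$ uniformly small and tending to $0$. Then $L_n^-=P_{\rho_n^-}$ and $L_n^+=L_n^-+D_n$ are strongly positive, and $\supp D_n$ shrinks to $(y_0,y_0)$. By 1), Lemma \ref{Pert} applies to $L_n^\pm+(L_n^\pm)^\top$. It gives $\Sigma_{\rho_n^+}-\Sigma_{\rho_n^-}\rightharpoonup0$, a contradiction.

3) \emph{Its Lelong numbers.} Let $x_0\in f^{-1}(y_0)$. Choose $x_j\to x_0$ such that $f$ is a holomorphic submersion near $x_j$ and $b_j=f(x_j)\to y_0$. Let $\Sigma_j$ be a cluster value of $\Sigma_\rho$ as $\supp\rho$ shrinks to $(b_j,0)$. By 2), $\Sigma_j\rightharpoonup\Sigma$.

Near $x_j$ we have $\Sigma_j\ge f^*T_j$, where $T_j$ is the average of the images of $T$ under the maps $y'\mapsto\gamma y'+b_j$. By (F4),
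\[
\nu(\Sigma,x_0)\ge\limsup\nu(\Sigma_j,x_j)\ge\limsup\nu(T_j,b_j)\ge\nu(T,y_0).
\]
This holds for every $x_0\in f^{-1}(y_0)$, and $\Sigma$ has bidimension $(q,q)$. Hence $\dim f^{-1}(y_0)\le q$.
\end{proof}

The second family is spread along the diagonal. For a smooth real function $w$ on $Y$, write $W=w(y)+w(y')$. By (\ref{cut}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{W}
\pm dd^c(W\zeta_t)\le C_w\Omega_t .
\end{equation}

\begin{lemma}\label{Iso}
Put $D_t=dd^c(W\zeta_t)\wedge\Omega_t^{k-1}$. If $f^\sharp(T)$ is well-defined, then $f^*(D_t(T))\rightharpoonup0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{Pert} to $L_t^-=C_w\Omega_t^k$ and $L_t^+=L_t^-+D_t$, along any sequence $t\to\infty$. Only condition ii) needs proof. The kernels converge smoothly off $\Delta$, so we may assume that $S$ is continuous and supported in a chart.

Put $\epsilon=e^{-t}$, $v=y-y'$ and $u=v/\epsilon$. In the coordinates $(y,u)$, the functions $W$, $\zeta_t$, $\varphi_t+t$ and the form $\Omega_t$ converge smoothly on compact sets. Also $S(y')$ converges locally uniformly to $S(y)$. The form $D_t$ is exact, with a primitive supported in a fixed set $\{|u|\le R_0\}$. By Stokes' theorem in the variable $u$, we get $D_t(S)\to0$ uniformly.

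Similarly, for each fixed $R$, the contributions of $\{|u|\le R\}$ and of $\{|v|\ge1/R\}$ to $\Omega_t^k(S)$ converge uniformly. To bound the rest, note that $\varphi_t-\frac12\log(|v|^2+\epsilon^2)$ is a smooth function of $y$, $y'$ and $[v:\epsilon]\in\mathbb P^k$. Hence
\[
0\le\Omega_t\le C\big(\Omega+dd^c\log(|v|^2+\epsilon^2)\big).
\]
So the coefficients of $\Omega_t^k$ in the coordinates $(y,v)$ are $O(|v|^{2-2k}+\epsilon^2|v|^{-2k-2})$. The region $R\epsilon\le|v|\le1/R$ therefore contributes $O(R^{-2})$, uniformly in $t$.
\end{proof}

\begin{proof} (Of Theorem \ref{Lelong})

For $q+1\le a\le m$, consider on $Z\times Y$
\[
\Lambda_{a,t}=\zeta_t\,\Omega_t^{q+k-a}\wedge T(y'),\qquad \mu_{a,t}=\Lambda_{a,t}\wedge\omega_X^a .
\]
The currents $\Lambda_{a,t}$ are positive, of bidimension $(a,a)$. Their masses are bounded, because the class of $\Omega_t$ is fixed.

1) We show by induction on $a$ that
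\begin{equation}\label{van}
\lim_{t\to\infty}\mu_{a,t}\{y\in F\}=0\quad\text{for every compact }F\subset O .
\end{equation}
Let $w\in C_c^\infty(O)$ be real. We claim that
\[
dd^cx_*(W\Lambda_{a,t})=x_*\big(dd^c(W\zeta_t)\wedge\Omega_t^{q+k-a}\wedge T(y')\big)\rightharpoonup0 .
\]
For $a=q+1$ this is Lemma \ref{Iso}. For $a>q+1$ and large $t$, (\ref{W}) and (\ref{cut}) bound the mass of this current by $C\mu_{a-1,t-1}\{y\in F'\}$, for some compact $F'\subset O$. So the claim follows from the induction hypothesis.

Any cluster value $\Lambda$ of $\Lambda_{a,t}$ is supported in $\{y=y'\}$, where $W=2w(y)$. So $x_*(w(y)\Lambda)$ is $dd^c$-closed for all such $w$. By Lemma \ref{Dis} it vanishes, and this proves (\ref{van}).

2) Suppose that $\dim f^{-1}(E_c(T))>q$. Then $\Gamma\cap\pi_Y^{-1}(E_c(T))$ contains a local submanifold of dimension $q+1$ on which $\pi_X$ is an immersion. Choose coordinates $(\lambda,z)$ on $X\times Y$ in which this submanifold is $\{z=0\}$, where $\lambda$ consists of $q+1$ local coordinates of $X$. By Proposition \ref{Point}, we may assume that the chart lies over a compact set $F\subset O$.

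The current $\Theta=[\Gamma]\otimes T$ on $X\times Y\times Y$ is positive and closed, of bidimension $(q+k,q+k)$. Use the coordinates $(\lambda,\xi)$, where $\xi=(z,u)$ and $u=e^t(y-y')$. The trace measure of a tensor product is a constant times the product of the trace measures. So the Lelong numbers of $\Theta$ on $\{\xi=0\}$ are bounded below by a positive constant.

Fix a small $r_0$. For $|\lambda_0|<r_0$ and $0<r<r_0$, Lelong's inequality in the coordinates $((\lambda-\lambda_0)/r,\xi/r_0)$ gives
\[
\int_{\{|\lambda-\lambda_0|<r,\ |\xi|<r_0\}}\Theta\wedge\big(r^{-2}dd^c|\lambda|^2+r_0^{-2}dd^c|\xi|^2\big)^{q+k}\ge c'>0 .
\]
Integrate in $\lambda_0$, which produces a factor $O(r^{2q+2})$, and let $r\to0$. Only the top power of $dd^c|\lambda|^2$ survives, so
\[
\int_{\{|\lambda|<2r_0,\ |\xi|<r_0\}}\Theta\wedge(dd^c|\lambda|^2)^{q+1}\wedge(dd^c|\xi|^2)^{k-1}\ge c''>0,
\]
with $c''$ independent of $t$.

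On this region $\zeta_t=1$, since $r_0$ is small. In the coordinates $(y,u)$ the limit of $\Omega_t$ is positive definite, because it dominates $\omega_Y(y)$ and is positive definite on $\{y=\mathrm{const}\}$. So for large $t$ we have $dd^c|\xi|^2\le C(\omega_X+\Omega_t)$ there, and also $dd^c|\lambda|^2\le C\omega_X$. Hence $\sum_{a>q}\mu_{a,t}\{y\in F\}$ is bounded below. This contradicts (\ref{van}).
\end{proof}

\section{Currents with zero Lelong numbers, and open questions}

\subsection{A divergent pull-back}

Write $\omega=\omega_Y$. For a proper subvariety $V\subset Y$, there is an $\omega$-plurisubharmonic function $\psi_V\le0$, smooth off $V$, which is locally $c\log\sum|h_i|^2+O(1)$ with $h_i$ generating the ideal of $V$ \cite[Lemma 2.1]{DP}.

\begin{proof} (Of Theorem \ref{Zero})

1) \emph{An auxiliary current.} Let $\mathcal V$ be an irreducible component of $\Cf\cap\pi_Y^{-1}(A)$ with $\dim\pi_X(\mathcal V)>q$. Put
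\[
V=\pi_Y(\mathcal V),\qquad e=\dim\mathcal V-\dim V,\qquad l=m-\dim\mathcal V .
\]
A generic point of $\mathcal V$ lies on a fiber component of dimension $>d$. That component is contained in $\Cf\cap\pi_Y^{-1}(A)$, hence in $\mathcal V$. So $d<e\le q$. It follows that $1\le l\le p-1$ and $l<k-\dim V$. Also, $\mathcal V$ is a component of $\Gamma\cap\pi_Y^{-1}(V)$: a larger irreducible set over $V$ would have all its fibers of dimension $>d$ at every point, and so would lie in $\Cf$.

Let $\psi=\psi_V$ and
\[
R=(\omega+dd^c\psi)^l\wedge\omega^{p-1-l}.
\]
By (F5), $R$ is a strongly positive closed current in the class of $\omega^{p-1}$, and $\psi R$ has finite mass. It is smooth off $V$ and has no mass on $V$. We claim that
\begin{equation}\label{loss}
\int_{\Gamma\setminus\pi_Y^{-1}(V)}R\wedge\omega_X^{q+1}<\int_\Gamma\omega^{p-1}\wedge\omega_X^{q+1}.
\end{equation}

Take a cluster value of the cohomologous positive currents $(\omega+dd^c\max(\psi,-j))^l\wedge[\Gamma]$. Off $\pi_Y^{-1}(V)$ it equals $(\omega+dd^c\psi)^l\wedge[\Gamma]$. By (F5) near a generic point of $\mathcal V$, and by (F4), it dominates a positive multiple of $[\mathcal V]$. So it suffices to see that $\int_{\mathcal V}\omega^{p-1-l}\wedge\omega_X^{q+1}>0$.

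At a generic point, the cotangent space of $\mathcal V$ is the sum of two subspaces. One comes from $X$ and has dimension $\ge q+1$. The other comes from $Y$ and has dimension $\dim V=m-l-e\ge p-l$. Hence there is a basis with $q+1$ vectors in the first subspace and $p-1-l$ in the second. This proves (\ref{loss}).

2) \emph{A measure charging $V$.} Fix a good scheme. By (F3), $g^*K_n(R)$ converges along a subsequence to a current $\widetilde R$ of order $0$ on $Z$, in the class of $g^*\omega^{p-1}$. By rule 4), $\widetilde R=g^*R$ off $g^{-1}(V)$. Put $\Lambda=\mathbf 1_{g^{-1}(V)}\widetilde R$. Then (\ref{loss}) gives $\pi_*\Lambda\ne0$.

Since $V\subset O$, Lemma \ref{Dis} provides a smooth real function $w$ on $Y$ and a smooth real $(q,q)$ form $\alpha$ on $X$ such that
\[
\kappa_0:=\Big|\int_Vw\,d\sigma\Big|>0,\qquad\text{where }\ \sigma=g_*(\widetilde R\wedge\pi^*dd^c\alpha).
\]
After scaling, we may assume that $w$ is $\omega$-plurisubharmonic.

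Next we show that, along the subsequence,
\begin{equation}\label{lim}
\langle f^*K_n(dd^cu\wedge R),\alpha\rangle\to\int u\,d\sigma\quad\text{for every smooth real function }u .
\end{equation}
(For the kernels of Dinh and Sibony, compare \cite[Lemma 2]{T2}.) Let $\epsilon>0$ be rational. Choose a smooth partition of unity $(\chi_i)$ and rational numbers $u_i$ with $|u-u_i|<\epsilon$ near $\supp\chi_i$. Smooth multiples of $R$ are $DSH$, and additivity gives
\[
K_n(uR)-uK_n(R)=\sum_i\big(K_n((u-u_i)\chi_iR)+(u_i-u)K_n(\chi_iR)\big).
\]
By rules 2), 5) and 8), for large $n$ this form lies between $\pm2\epsilon(K_n^++K_n^-)(R)$. So its pullback to $Z$ has mass $O(\epsilon)$. Rule 7) now gives (\ref{lim}).

3) \emph{A category argument.} Consider the strongly positive closed currents in the class of $\omega^p$ which are smooth off $V$. Give this set the topology of weak convergence together with local $C^\infty$ convergence on $Y\setminus V$. It is completely metrizable. Put $T_u=\omega\wedge R+dd^c(uR)$, and let $\mathcal T$ be the closure of the set of $T_u$ with $u$ smooth and $\omega$-plurisubharmonic.

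The functions $\Psi_n(T)=\int T\wedge K_n(f_*\alpha)$, where $f_*\alpha=g_*\pi^*\alpha$, are continuous on $\mathcal T$. By rule 6), $\Psi_n(T)-\langle f^*K_n(T),\alpha\rangle\to0$. We claim that the set where $\Psi_n$ converges is meager.

If not, then for some $n_0$ the closed set
\[
\{T\in\mathcal T:|\Psi_n(T)-\Psi_{n_0}(T)|\le\kappa_0/4\ \text{ for all }n\ge n_0\}
\]
contains a nonempty open set $\mathcal U$. Shrink $\mathcal U$ so that $\Psi_{n_0}$ varies by at most $\kappa_0/4$ on it. By (\ref{lim}),
\begin{equation}\label{osc}
\Big|\int(u'-u)\,d\sigma\Big|\le\tfrac34\kappa_0\quad\text{whenever $u,u'$ are smooth and }T_u,T_{u'}\in\mathcal U .
\end{equation}

Pick a smooth $\omega$-plurisubharmonic $u$ with $T_u\in\mathcal U$, and put $v=(1-\epsilon)u+\epsilon\psi$. Using a regularized maximum \cite[I.5.18]{Dem}, define
\[
u_j=\widetilde{\max}(v,-j),\qquad u_j'=\widetilde{\max}(v,w-j).
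\]
These functions are smooth and $\omega$-plurisubharmonic. On any compact subset of $Y\setminus V$ they equal $v$ for large $j$. Since $\psi R$ has finite mass, $T_{u_j}$ and $T_{u_j'}$ both converge to $T_v=(1-\epsilon)T_u+\epsilon T_\psi$. So $T_v\in\mathcal T$. For small $\epsilon>0$ we have $T_v\in\mathcal U$, and then $T_{u_j},T_{u_j'}\in\mathcal U$ for large $j$.

But $|u_j'-u_j|\le|w|$, and $u_j'-u_j\to\mathbf 1_Vw$ pointwise. Hence $|\int(u_j'-u_j)\,d\sigma|\to\kappa_0$. This contradicts (\ref{osc}) and proves the claim.

4) \emph{Conclusion.} The space $\mathcal T$ does not depend on the scheme. So $f^*K_n(T)$ diverges for all the given schemes, for $T$ in a residual subset of $\mathcal T$.

The functions $T\mapsto\sup_y\nu(T,y)$ and $T\mapsto\|\mathbf 1_VT\|$ are upper semicontinuous. They vanish at $T_u$ for smooth $u$. Indeed $T_u\le C\omega\wedge R$, and $R$ has no mass on $V$ and mass $O(r^{2(k-p+1)})$ in balls of radius $r$. So both functions vanish on a residual set. By Baire's theorem, some $T\in\mathcal T$ has all the required properties.
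\end{proof}

\begin{proof} (Of Theorem \ref{Rel} c), and end of the proof of Theorem \ref{Main})

Suppose first that $\dim f^{-1}(y_0)>q$ for some $y_0\in A$. The current $T=(\omega+dd^c\psi_{\{y_0\}})^p$ is smooth off $y_0$, and $\nu(T,y_0)>0$ by (F5). By Proposition \ref{Point}, $f^\sharp(T)$ is not well-defined. If there is no such $y_0$, apply Theorem \ref{Zero} to one good scheme by $C^s$ forms for each $s$. This proves c).

Taking $A=Y$ gives ii) $\Rightarrow$ i) in Theorem \ref{Main}. The implication iii) $\Rightarrow$ ii) is trivial.
\end{proof}

\subsection{Some open questions}

A) Theorem \ref{Rel} is an equivalence when $A$ is analytic. For other closed sets we have only proved sufficient conditions. What is the exact condition? Can $2q+1$ be replaced by $2q+2$ in part b)?

B) We have no criterion for an arbitrary single current. Theorem \ref{Zero} shows that Lelong numbers cannot provide one. For a positive measure $\mu$, is the sufficient condition $\mu(\pi_Y(\Cf))=0$ of \cite[Theorem 9]{T1} also necessary? Proposition \ref{Point} shows this when $\mu$ is atomic.

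\end{document}
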